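\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{THA}{Theorem A}
\newtheorem*{THB}{Theorem B}
\newtheorem*{THC}{Theorem C}
\newtheorem*{THD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
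\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\lev}{level}
\DeclareMathOperator{\ord}{ord}

\title{Maximal variation of hyperplane sections and Hodge level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J10; Secondary: 14D05, 14D07, 14J45.}
\keywords{Maximal variation, vanishing cohomology, Hodge level, extensions of projective varieties, Fano varieties, Lefschetz properties}

\begin{document}

\begin{abstract}
We prove that the hyperplane sections of a smooth complex projective variety $X$, taken up to projective equivalence, vary maximally modulo the automorphisms of $X$ whenever their vanishing cohomology has Hodge level at least two. For complete linear systems on regular varieties the same holds up to abstract isomorphism. In particular, a very ample line bundle $L$ on a regular variety of dimension $n\geq3$ has maximal variation modulo automorphisms if $K_X+cL$ has a nonzero section for some integer $c<n/2$. This bound is sharp in every dimension. We also obtain a Torelli type theorem for the varieties containing a given hyperplane section, and a Lefschetz property for the cohomology of the tangent bundle.
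\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\bP^N$ be a smooth nondegenerate complex projective variety of dimension $n\geq2$, and let $G$ be the group of projective transformations preserving it. Two hyperplanes in the same $G$-orbit cut isomorphic sections on $X$. The maximal variation problem asks whether, for a general section, this accounts for all the coincidences up to a finite ambiguity. When $G$ is finite and the sections have a moduli space, the question is whether the map from the space of hyperplanes to moduli is generically finite.

For hypersurfaces the problem was posed by Harris, Mazur and Pandharipande \cite{HMP}. The extreme case of constant moduli had been studied by Beauville \cite{Bea90} and L'vovsky \cite{Lv}. Maximal variation is known for K3 surfaces \cite{DH,Bak}, and for abelian and hyperk\"ahler varieties \cite{Bea25}. For hypersurfaces, after \cite{PRT,BMR}, it has recently been proved in every degree $d\geq4$ by Boij, Migliore, Mir\'o-Roig and Nagel \cite{BMMN}. The closest general result to ours is due to Bricalli and Pirola \cite{BP}: every very ample line bundle on $X$ has maximal variation if $h^{n,0}(X)>0$ and $h^{n-1,0}(X)=0$.

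Their proof needs a holomorphic $n$-form on $X$, so it does not reach uniruled varieties. There maximal variation can really fail, even modulo automorphisms, and Beauville's conjecture in \cite{Bea25} is stated only for non-uniruled varieties. Our aim is a criterion that applies to all $X$.
\medskip

Let $Y$ be a smooth hyperplane section and let $\bH\subseteq H^{n-1}(Y,\bQ)$ be its vanishing cohomology. The \emph{level} of a Hodge structure is the largest $|p-q|$ among its Hodge types. We show that a failure of maximal variation forces $\bH$ to have level at most one. The two notions of variation below are made precise in Definition \ref{DEF:maxvar}.

\begin{THA}[Theorem \ref{THM:main} and Corollary \ref{COR:abstract}]
The variety $X$ has maximal projective variation modulo automorphisms, except possibly in the following cases:
\begin{enumerate}
\item[(i)] $\bH$ consists of Hodge classes, that is, the monodromy on $\bH$ is finite;
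\item[(ii)] $n$ is even, $\bH$ has level one, and $H^n(X,\bQ)_{\prim}$ contains a nonzero Hodge class.
\end{enumerate}
If $n\geq3$, $H^1(X,\cO_X)=0$ and $X$ is embedded by a complete linear system, the same holds for the variation up to abstract isomorphism.
\end{THA}

We call $X$ \emph{exceptional} if it satisfies (i) or (ii); case (i) includes $\bH=0$. In the next statement $L=\cO_X(1)$.

\begin{THB}[Theorem \ref{THM:adjoint} and Example \ref{EX:quadric}]
Let $n\geq3$. Then $X$ is not exceptional, so that Theorem A applies, under either of the following assumptions:
\begin{enumerate}
\item $H^0(X,K_X+cL)\neq0$ for some integer $c<n/2$;
\item $h^{p,q}(X)>h^{p-1,q-1}(X)$ for some $p,q$ with $p+q=n$ and $p-q\geq3$.
\end{enumerate}
The bound in \textup{(1)} is sharp: for every $n$ there is an example with $K_X+\lceil n/2\rceil L$ effective which does not have maximal variation modulo automorphisms.
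\end{THB}

The condition $h^{n,0}(X)>0$ of \cite{BP} is the case $c=0$. The theorem also covers every Fano manifold with $-K_X=rL$, $L$ very ample and $r<n/2$, whatever its Picard number. Condition (2) does not depend on the embedding.
\medskip

The idea of the proof is to keep $Y$ fixed and let $X$ move. An isotrivial curve of hyperplane sections gives a family of copies $X_b$ of $X$, all containing the same $Y$. We complete it over a projective curve $B$ in such a way that no limit is a cone over $Y$. If the family is not trivial, the normal bundle of $Y\times B$ is negative along $B$, and therefore $\bH(-1)$ injects into the middle cohomology of the total space. A limit which is not a cone has a tangent hyperplane avoiding its singular points. The resulting vanishing cycle shows, when $\bH$ is simple, that the special fibres play no role in this injection. Hence $\bH(-1)$ embeds in $H^1(B)\otimes H^n(X)$, and monodromy then bounds its level.

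This argument uses only that the Hodge structure of $X_b$ is constant. It therefore proves a statement of Torelli type.

\begin{THC}[Theorem \ref{THM:torelli}]
Assume that $X$ is not exceptional, and let $Y=X\cap H$ be a very general hyperplane section. Let $\{X_b\}$ be a family of smooth subvarieties of $\bP^N$ over a smooth connected curve, having $X$ as a member, with $X_b\cap H=Y$ for all $b$. If the Hodge structures $H^n(X_b,\bQ)$ are all isomorphic, then each $X_b$ is the image of $X$ under a projective transformation fixing $H$ pointwise.
\end{THC}

For hypersurfaces, maximal variation is equivalent to a weak Lefschetz property of the Jacobian ring \cite{Bea25}. The following is the analogue of that property for other varieties.

\begin{THD}[Theorem \ref{THM:lefschetz}]
Let $X$ be embedded by the complete linear system $|L|$, with $n\geq3$ and $H^1(X,\cO_X)=0$. If $X$ is not exceptional, then for general $s\in H^0(X,L)$ the map
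$$\cdot s:H^1(X,T_X\otimes L^{-1})\rightarrow H^1(X,T_X)\qquad\mbox{is injective.}$$
\end{THD}

Several ingredients come from earlier work. The use of the K\"unneth formula and of monodromy along an isotrivial curve is the starting point of \cite{BP}. Hodge theoretic obstructions to being dominated by a product were developed by Schoen \cite{Sch}, following Deligne \cite{De72}. The principle that the non-conical extensions of $Y$ lie in a weighted projective space is due to Pinkham \cite{Pin}; see \cite{Bea04,CDS} for K3 surfaces and canonical curves. The cohomology of a Lefschetz pencil, used for Theorem B, is classical \cite{Ka}. The new point is the analysis of the completed family in Section \ref{SEC:extensions}.

We do not classify the exceptional varieties, and for irregular $X$ we treat only projective equivalence. In particular, our results do not contain those of \cite{BP} for surfaces or for irregular varieties.
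\medskip

Section \ref{SEC:prelim} fixes the notation and collects the Hodge theory we need. Section \ref{SEC:extensions} studies families with a fixed hyperplane section. Theorems A and C are proved in Section \ref{SEC:monodromy}, Theorem B in Section \ref{SEC:adjoint} and Theorem D in Section \ref{SEC:lefschetz}. Section \ref{SEC:questions} lists some questions.

\section{Notation and Preliminaries}
\label{SEC:prelim}

We work over $\bC$. Singular homology and cohomology have rational coefficients. Let $X\subset\bP^N=\bP(V^*)$ be smooth, connected and nondegenerate, of dimension $n\geq2$, where $V\subseteq H^0(X,L)$ and $L=\cO_X(1)$. Let $G\subseteq\mathrm{PGL}(V^*)$ be its stabilizer and $X^\vee\subset\bP(V)$ its dual variety. A point $t$ of $W=\bP(V)\setminus X^\vee$ corresponds to a hyperplane $H_t$ and to a smooth connected section $Y_t=X\cap H_t$, which spans $H_t$. Two sections are \emph{projectively equivalent} if a linear isomorphism between their hyperplanes maps one onto the other. An irreducible curve $Z\subseteq\bP(V)$ meeting $W$ is \emph{isotrivial} if all but finitely many of the $Y_z$, for $z\in Z$, are isomorphic to each other.

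\begin{definition}
\label{DEF:maxvar}
We say that
\begin{enumerate}
\item $X$ has \emph{maximal projective variation modulo automorphisms} if, for general $t\in W$, the points $t'\in W$ such that $Y_{t'}$ is projectively equivalent to $Y_t$ form finitely many $G$-orbits;
\item $\bP(V)$ has \emph{maximal variation modulo automorphisms} if, for general $t\in W$, every isotrivial curve through $t$ lies in the closure of $G\cdot t$.
\end{enumerate}
\end{definition}

For $G$ finite and $\bP(V)=|L|$, the second notion is maximal variation in the sense of \cite{BP}.

The vanishing cohomology of $Y_t$ is the kernel of the Gysin map,
$$\bH_t=\ker\big(H^{n-1}(Y_t)\rightarrow H^{n+1}(X)\big).$$
These spaces form a variation of Hodge structure $\bH$ on $W$, and we denote its monodromy group by $\Gamma$. Recall that polarizable Hodge structures form a semisimple category, and that the level of nonzero Hodge structures is additive under tensor products.

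\begin{fact}[{\cite[Ch.~2 and 3]{Voi}}]
\label{FACT:lefschetz}
We have $H^{n-1}(Y_t)=\bH_t\oplus H^{n-1}(X)$. The classes in $\bH_t$ are primitive, so the intersection form is nondegenerate on every Hodge substructure of $\bH_t$. The vanishing cycles generate $\bH_t$ and are conjugate under $\Gamma$ up to sign. If $\bH_t\neq0$, then $X^\vee$ is a hypersurface, every vanishing cycle is nonzero, and $\Gamma$ acts irreducibly on $\bH_t\otimes\bC$.
\end{fact}

The group $\Gamma$ is finite if and only if $\bH_t$ consists of Hodge classes. Indeed, in the latter case $\Gamma$ preserves a lattice and a definite form. Conversely, if $\Gamma$ is finite, the Hodge decomposition is flat by the theorem of the fixed part, and by irreducibility it has at most one summand.

\begin{fact}[Deligne]
\label{FACT:deligne}
\ \begin{enumerate}
\item If $\Gamma$ is infinite, the identity component of its Zariski closure is $\mathrm{Sp}(\bH_t)$ or $\mathrm{SO}(\bH_t)$ \textup{\cite[\S4.4]{De80}}, and it is semisimple \textup{\cite[4.2.9]{De71}}. Hence every finite index subgroup of $\Gamma$ acts irreducibly on $\bH_t\otimes\bC$.
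\item Let $P$ be a fixed polarizable Hodge structure. For very general $t\in W$, every Hodge substructure of $\bH_t\otimes P$ is stable under a finite index subgroup of $\Gamma$, acting trivially on $P$ \textup{\cite[Prop.~7.5]{De72}}.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite{Zuc}; see also \cite[Ch.~14]{PS}}]
\label{FACT:zucker}
Let $U$ be a smooth affine curve and $\bV$ a polarizable variation of Hodge structure on $U$ of geometric origin. Then $H^1(U,\bV)$ has a functorial mixed Hodge structure, equal to $H^1(U)\otimes\bV$ when $\bV$ is constant. Its Hodge filtration is computed by the logarithmic de Rham complex, so $F^a\bV=\bV_\bC$ implies $F^aH^1(U,\bV)=H^1(U,\bV)_\bC$. For a smooth projective morphism $\pi:\cZ_U\rightarrow U$, the Leray sequence
$$0\rightarrow H^1(U,R^{k-1}\pi_*\bQ)\rightarrow H^k(\cZ_U)\rightarrow H^0(U,R^k\pi_*\bQ)\rightarrow0$$
is an exact sequence of mixed Hodge structures.
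\end{fact}

Each of the next two lemmas will be used twice. In both, $\pi:\cZ\rightarrow B$ is a surjective morphism from a smooth projective variety of dimension $k$ to a smooth projective curve.

\begin{lemma}
\label{LEM:leray}
Let $U\subset B$ be a nonempty affine open set over which $\pi$ is smooth. Let $P\subseteq H^k(\cZ)$ be a Hodge substructure on which the intersection form is nondegenerate, and which restricts to zero on every fibre of $\pi$. Then restriction to $\pi^{-1}(U)$ embeds $P$ in $H^1(U,R^{k-1}\pi_*\bQ)$.
\end{lemma}

\begin{proof}
By Fact \ref{FACT:zucker}, we only need to show that the restriction is injective on $P$. Set $F=\pi^{-1}(B\setminus U)$. If $\alpha\in P$ vanishes on $\cZ\setminus F$, it is the image of a class $\xi\in H^k_F(\cZ)\cong H_k(F)$. Then $\alpha\cdot\beta=\pm\langle\beta_{|F},\xi\rangle=0$ for all $\beta\in P$, so $\alpha=0$.
\end{proof}

\begin{lemma}
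\label{LEM:gysin}
Let $i:Y\times B\hookrightarrow\cZ$ be the inclusion, over $B$, of a smooth divisor with normal bundle $M\boxtimes\cA^{-1}$, and set $\delta=\deg\cA$. Then the morphism of Hodge structures
$$\theta:H^{k-2}(Y)(-1)\rightarrow H^k(\cZ),\qquad\theta(\alpha)=i_*(\alpha\times1),$$
satisfies $\theta(\alpha)\cdot\theta(\beta)=-\delta\,(\alpha\cdot\beta)$.
\end{lemma}

\begin{proof}
By the self-intersection formula,
$$\theta(\alpha)\cdot\theta(\beta)=\int_{Y\times B}\alpha\cup\beta\cup\big(c_1(M)-c_1(\cA)\big).$$
The term containing $c_1(M)$ vanishes, because $\alpha\cup\beta$ has top degree on $Y$.
\end{proof}

\section{Families with a fixed hyperplane section}
\label{SEC:extensions}

Fix a smooth hyperplane section $Y=X\cap H$, not necessarily general, and write $\bH_Y$ for its vanishing cohomology. Choose coordinates with $H=\{x_0=0\}$, and identify $\bP^N\setminus H$ with $\bA^N$. The projective transformations fixing $H$ pointwise are the maps $x\mapsto\mu x+v$, with $\mu\in\bC^*$ and $v\in\bA^N$.

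\begin{definition}
A \emph{family of extensions} of $Y$ over a smooth connected curve $U$ is a closed subscheme $\cX_U\subset\bP^N\times U$, smooth of relative dimension $n$ over $U$, such that $X_b\cap H=Y$ as schemes for every $b\in U$. It is \emph{trivial} if any two of its fibres differ by a projective transformation fixing $H$ pointwise.
\end{definition}

By Ehresmann's theorem for pairs, the vanishing cohomology of $Y$ in $X_b$ does not depend on $b$. This section is devoted to the following result.

\begin{theorem}
\label{THM:extensions}
Let $\cX_U\rightarrow U$ be a nontrivial family of extensions of $Y$ having $X$ as a fibre. Assume that the Hodge structures $H^n(X_b)$ are all isomorphic, and that $\bH_Y$ is a nonzero simple Hodge structure. Then there are a smooth projective curve $B$ and an injective morphism of Hodge structures
$$\bH_Y(-1)\hookrightarrow H^1(B)\otimes H^n(X)_{\prim}.$$
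\end{theorem}

Since $\bH_Y\neq0$, the degree $d$ of $Y$ is at least $2$. We assume $d\geq 2$ throughout the section.

\subsection{Completing the family}

\begin{proposition}
\label{PROP:model}
Let $\cX_U\rightarrow U$ be a nontrivial family of extensions of $Y$. After a finite base change, it extends to a normal projective variety $\pi:\cX\rightarrow B$ over the smooth compactification $B$ of $U$, with the following properties.
\begin{enumerate}
\item The closure of $Y\times U$ is a Cartier divisor $D\cong Y\times B$, with normal bundle $\cO_Y(1)\boxtimes\cA^{-1}$ and $\deg\cA>0$.
\item The set $\Sigma$ of points where $\pi$ is not smooth is finite and disjoint from $D$.
\item Over a neighbourhood $\Delta$ of any $p\in B$ there is a finite morphism $\varphi:\pi^{-1}(\Delta)\rightarrow\bP^N\times\Delta$ over $\Delta$, which is an embedding over $\Delta\setminus\{p\}$, pulls $H\times\Delta$ back to $D$, and is the identity on $Y\times\Delta$. The image $\varphi(X_p)$ is irreducible and is not a cone with vertex in $\bA^N$.
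\end{enumerate}
\end{proposition}

\begin{proof}
We use Chow forms \cite[Ch.~3 and 4]{GKZ}. An effective $n$-cycle $Z$ of degree $d$ in $\bP^N$ is determined by its Chow form $\Ch_Z(\lambda_0,\dots,\lambda_n)$. This is a polynomial of degree $d$ in the Pl\"ucker coordinates of $n+1$ linear forms $\lambda_i$, defined up to a scalar. Write $\lambda_i=c_ix_0+\lambda_i'(x_1,\dots,x_N)$. Each Pl\"ucker coordinate has degree $0$ or $1$ in $c=(c_0,\dots,c_n)$, so
$$\Ch_Z=F_0+F_1+\dots+F_d,\qquad F_j\mbox{ homogeneous of degree }d-j\mbox{ in }c.$$
The term $F_0$ involves only the Pl\"ucker coordinates containing the index $0$. It thus carries the same information as $\Ch_Z(x_0,\lambda'_1,\dots,\lambda'_n)$. The latter is zero if $Z$ has a component in $H$, and is the Chow form of $Z\cdot H$ otherwise.

Let $C$ be the cone over $Y$ with vertex at the origin. Since $C$ is invariant under homotheties, its Chow form $E$ reduces to the term $F_0$. Therefore $Z$ meets $H$ properly with $Z\cdot H=Y$ if and only if $\Ch_Z$ can be scaled so that $F_0=E$. We always scale it in this way. The homothety $x\mapsto\mu x$ and the translation $x\mapsto x+v$ act on Chow forms by the substitutions $c_i\mapsto c_i/\mu$ and $c_i\mapsto c_i+\lambda_i'(v)$. Hence
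\begin{equation}
\label{EQ:action}
F_j(\mu Z)=\mu^jF_j(Z),\qquad F_1(Z+v)=F_1(Z)+\partial_vE,
\end{equation}
where $\partial_v=\sum_i\lambda'_i(v)\,\partial/\partial c_i$. If $\partial_vE=0$, then $C+v=C$. This forces $v=0$, because the origin is the only singular point of $C$. So $v\mapsto\partial_vE$ is injective. Fix a linear complement $S$ to its image. Every $Z$ as above has a unique translate with $F_1\in S$, and the translation vector is linear in $F_1(Z)$.

We translate the fibres of $\cX_U$ in this way. The $F_j(b)=F_j(X_b)$, for $1\leq j\leq d$, are then regular vector-valued functions on $U$, with $F_1(b)\in S$. They have no common zero, since $X_b$ is smooth and $C$ is not. For $p\in B$ set
$$m_p=\min_{1\leq j\leq d}\ \ord_p(F_j)/j.$$
Then $m_p=0$ for $p\in U$, and after a finite base change all the $m_p$ are integers. Let $\cA=\cO_B(-\sum m_pp)$. The coordinates of $F_j$ are sections of $\cA^{j}$, and together they have no common zero on $B$. They define a morphism from $B$ to a weighted projective space, under which an ample line bundle pulls back to a positive power of $\cA$. By \eqref{EQ:action}, if this morphism were constant the family would be trivial. Hence $\deg\cA>0$.

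Let $\cP\rightarrow B$ be the projective completion of the vector bundle $\cA^{\oplus N}$. Over $U$ it is $\bP^N\times U$. Its divisor at infinity is $H\times B$, with normal bundle $\cO_H(1)\boxtimes\cA^{-1}$. Let $\cX$ be the normalization of the closure of $\cX_U$ in $\cP$, and let $\varphi:\cX\rightarrow\cP$ be the induced finite map.

Let $\tau$ be a local parameter at $p$, and trivialize $\cP$ near $p$ by the generator $\tau^{m_p}$ of $\cA$. The fibres near $p$ become $\tau(b)^{-m_p}X_b$. Thus $\varphi(X_p)$ is the support of the cycle $Z_p$ with Chow form
$$E+\sum_{j\geq1}(\tau^{-jm_p}F_j)(p).$$
In particular $Z_p\cdot H=Y$, so $Z_p$ is irreducible and has multiplicity one. If it were a cone with vertex $v\in\bA^N$, it would equal $C+v$. Then $\partial_vE=F_1(Z_p)\in S$, so $v=0$ and $F_j(Z_p)=0$ for all $j\geq1$. This contradicts the choice of $m_p$.

Finally, let $D=\varphi^*(H\times B)$. It is finite over $Y\times B$, so each of its components dominates $Y\times B$. Over $U$ it is $Y\times U$. Hence $D$ is irreducible and generically reduced. A Cartier divisor on a normal variety has no embedded components, so $D$ is reduced. The finite birational map $D\rightarrow Y\times B$ is then an isomorphism. It follows that $\cX$ and $\pi$ are smooth along $D$. The closed set $\Sigma$ lies over $B\setminus U$ and misses the relatively ample divisor $D$, so it is finite.
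\end{proof}

\subsection{Vanishing cycles on the limit fibres}

For the cone over $Y$, the homology of $Y$ injects into that of the smooth locus. The next lemma shows that our limits behave differently. Set $X_p^\circ=X_p\setminus\Sigma$, and identify $H^{n-1}(Y)$ with $H_{n-1}(Y)$ by Poincar\'e duality.

\begin{lemma}
\label{LEM:key}
Assume $\bH_Y\neq0$ and let $p\in B$. The kernel of $\bH_Y\rightarrow H_{n-1}(X_p^\circ)$ is a nonzero Hodge substructure of $\bH_Y$.
\end{lemma}

\begin{proof}
The kernel of $H_{n-1}(Y)\rightarrow H_{n-1}(X_p^\circ)$ is the orthogonal of the image of $H^{n-1}(X_p^\circ)\rightarrow H^{n-1}(Y)$. Since this restriction is a morphism of mixed Hodge structures, the kernel in the statement is a Hodge substructure. We show that it contains a vanishing cycle.

Take a small closed disc $\Delta$ centred at $p$ as in Proposition \ref{PROP:model}(3), such that $\pi$ is smooth over $\Delta\setminus\{p\}$. We regard $\varphi$ as a map to $\bP^N$, and each $X_b$ with $b\neq p$ as a subvariety of $\bP^N$ through $\varphi$. Let $v_1,\dots,v_r\in\bA^N$ be the images of the points of $\Sigma\cap X_p$.

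In characteristic zero, an irreducible variety whose general embedded tangent space passes through a fixed point is a cone with that vertex. So we can choose $x\in X_p^\circ$ such that $\varphi_{|X_p}$ is an immersion at $x$ and the corresponding embedded tangent space contains no $v_i$. Let $H'$ be a hyperplane containing this tangent space and no $v_i$.

The hyperplanes avoiding $v_1,\dots,v_r$ form a connected open subset of $\bP(V)$. Choose in it a connected, relatively compact open subset $\Lambda$ containing $H$ and $H'$. Set
$$K=\{y\in\pi^{-1}(\Delta):\ \varphi(y)\mbox{ lies on a hyperplane belonging to }\overline\Lambda\}.$$
This is a compact set disjoint from $\Sigma$. Outside $\Sigma$ the map $\pi$ is a submersion, so it has an Ehresmann connection restricting to the product connection on $D$. By compactness of $K$, for $b$ close to $p$ parallel transport along a radius gives a continuous map
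$$\rho:K\cap X_b\rightarrow X_p^\circ,\qquad\rho_{|Y}=\mathrm{id}_Y.$$

Along a local section of $\pi$ through $x$, the embedded tangent spaces of the fibres vary continuously. Hence, for $b\neq p$ close to $p$, some hyperplane in $\Lambda$ is tangent to $X_b$. Fix such a $b$ for which $\rho$ is defined. By Fact \ref{FACT:lefschetz}, $X_b^\vee$ is a hypersurface. Join $H$ to a general point of $X_b^\vee\cap\Lambda$ by a path in $\Lambda$ which meets $X_b^\vee$ only at its endpoint, and does so transversally.

This path determines a vanishing sphere in $Y$, whose class $\gamma\in\bH_Y$ is nonzero by Fact \ref{FACT:lefschetz}. The sphere bounds its Lefschetz thimble. The thimble is swept out inside the hyperplane sections along the path, so it maps into $K\cap X_b$. Applying $\rho$, we see that $\gamma$ is a boundary in $X_p^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:extensions}}

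The local period maps of $R^n\pi_*\bQ$ on $U$ take only countably many values, so they are constant. The monodromy then preserves a lattice and the Hodge metric, so it is finite. After a finite base change, we may assume that $R^n\pi_*\bQ$ is the constant variation $H^n(X)$. We may also assume that $U$ is affine.

Let $\cX\rightarrow B$ be given by Proposition \ref{PROP:model}. Let $\cZ\rightarrow\cX$ be a projective resolution which is an isomorphism outside $\Sigma$, and denote its fibres over $B$ by $\cZ_p$. Apply Lemma \ref{LEM:gysin} to $D\subset\cZ$. Since $\delta=\deg\cA>0$, the map $\theta$ identifies $\bH_Y(-1)$ with a Hodge substructure $P\subseteq H^{n+1}(\cZ)$ on which the intersection form is nondegenerate.

We claim that $P$ restricts to zero on every fibre. The fibre $\cZ_p$ meets $D$ transversally along $Y$, and contains $X_p^\circ$ as an open neighbourhood of $Y$. So $\theta(\alpha)_{|\cZ_p}$ is the image of $\alpha$ under
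$$H^{n-1}(Y)\cong H^{n+1}_Y(X_p^\circ)\rightarrow H^{n+1}_c(X_p^\circ)\rightarrow H^{n+1}(\cZ_p).$$
By Poincar\'e duality, the first arrow is $H_{n-1}(Y)\rightarrow H_{n-1}(X_p^\circ)$. It vanishes on all of $\bH_Y$, by Lemma \ref{LEM:key} and the simplicity of $\bH_Y$. This proves the claim.

Lemma \ref{LEM:leray} now embeds $P$ in $H^1(U)\otimes H^n(X)$. As $P$ is pure of weight $n+1$, it lands in the lowest weight part $H^1(B)\otimes H^n(X)$.

It remains to check primitivity. Let $\ell$ be the hyperplane class. For $\alpha\in\bH_Y$ we have $\ell\cup\alpha=0$, hence
$$[D]\cup\theta(\alpha)=-\delta\,i_*(\alpha\times[\mathrm{pt}]).$$
This class vanishes over the affine curve $U$. Since $[D]$ restricts to $\ell$ on the fibres, cup product with $[D]$ induces $1\otimes\ell$ on $H^1(U)\otimes H^n(X)$. Thus the image of $P$ lies in $H^1(B)\otimes H^n(X)_{\prim}$. \qed

\section{Monodromy and maximal variation}
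\label{SEC:monodromy}

We now take $Y$ very general and prove Theorems C and A.

\begin{theorem}
\label{THM:torelli}
Assume that $X$ is not exceptional and let $t\in W$ be very general. Let $\cX_U\rightarrow U$ be a family of extensions of $Y_t$ having $X$ as a fibre. If the Hodge structures $H^n(X_b)$ are all isomorphic, then the family is trivial.
\end{theorem}

\begin{proof}
Since case (i) of Theorem A is excluded, $\Gamma$ is infinite and $\lev(\bH_t)\geq1$. By Fact \ref{FACT:deligne} with $P=\bQ$, the Hodge structure $\bH_t$ is simple.

Suppose that the family is not trivial, and now set $P=H^n(X)_{\prim}$. Theorem \ref{THM:extensions} gives a nonzero morphism $\bH_t(-1)\otimes P^*\rightarrow H^1(B)$. Since $P^*\cong P(n)$, semisimplicity yields a nonzero Hodge substructure $S\subseteq\bH_t\otimes P$ of level at most one.

By Fact \ref{FACT:deligne}, $S$ is stable under a group which acts absolutely irreducibly on $\bH_t$ and trivially on $P$. Hence $S=\bH_t\otimes P'$ for a nonzero rational subspace $P'\subseteq P$. This subspace is the image of the contraction $\bH_t^*\otimes S\rightarrow P$, so it is a Hodge substructure. We obtain
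$$\lev(\bH_t)+\lev(P')=\lev(S)\leq1.$$
Therefore $\bH_t$ has level one, which makes $n$ even, and $P'$ consists of Hodge classes. This is case (ii) of Theorem A, a contradiction.
\end{proof}

To pass from extensions to sections, let $\cI$ be the smooth irreducible variety of linear embeddings $h:\bP^{N-1}\hookrightarrow\bP^N$ whose image is transversal to $X$. The group $G$ acts on $\cI$ by composition, and it preserves the fibres of the morphism
$$\Phi:\cI\rightarrow\Hilb(\bP^{N-1}),\qquad h\mapsto h^{-1}(X).$$

\begin{theorem}
\label{THM:main}
Assume that $X$ is not exceptional. Then $G$ acts on $\cI$ with finite stabilizers, and the fibre of $\Phi$ through a general point is a finite union of $G$-orbits. In particular, $X$ has maximal projective variation modulo automorphisms.
\end{theorem}

\begin{proof}
The stabilizer of $h$ fixes a hyperplane pointwise. If it were infinite, it would contain a one-parameter group of translations or of homotheties. Then $X$ would be a smooth cone, hence linear, and we would have $\bH=0$. So all orbits have dimension $\dim G$, and in particular they are closed.

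Let $h\in\cI$ have image $H=H_t$, with $t$ very general. Let $b\mapsto h_b$ be a morphism from a smooth connected curve $U$ to the fibre of $\Phi$ through $h$, with $h_{b_0}=h$. After shrinking $U$ around $b_0$, we can write $h_b=g_b\circ h$, where $g:U\rightarrow\mathrm{PGL}(V^*)$ is a morphism with $g_{b_0}=1$. Set $X_b=g_b^{-1}(X)$. Then
$$X_b\cap H=h\big(h_b^{-1}(X)\big)=Y_t,$$
so the $X_b$ form a family of extensions of $Y_t$, all isomorphic to $X$. By Theorem \ref{THM:torelli}, $X_b=u_b(X)$ for some $u_b$ fixing $H$ pointwise. Hence $g_bu_b\in G$ and $h_b=g_bu_b\circ h$.

Every irreducible curve through $h$ in the fibre thus lies in $G\cdot h$. So the fibre has dimension $\dim G$ at $h$. By semicontinuity, the fibre through a general point of $\cI$ has dimension $\dim G$, and it is therefore a finite union of orbits.

Finally, suppose that $h$ has image $H_t$ and that $Y_{t'}$ is projectively equivalent to $Y_t$. Then $H_{t'}$ is the image of some $h'$ with $\Phi(h')=\Phi(h)$. This gives the last assertion.
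\end{proof}

\begin{corollary}
\label{COR:abstract}
Assume that $n\geq3$, $H^1(X,\cO_X)=0$ and $V=H^0(X,L)$. If $X$ is not exceptional, then $|L|$ has maximal variation modulo automorphisms.
\end{corollary}

\begin{proof}
Every smooth section $Y_z$ is linearly normal. By the Lefschetz theorem it satisfies $H^1(Y_z,\cO_{Y_z})=0$, so its Picard group is countable. By Theorem \ref{THM:main}, there is a dense $G$-invariant open set $W^\circ\subseteq W$ each of whose points has a projective equivalence class consisting of finitely many orbits. We may assume that all orbits in $W^\circ$ have the same dimension, so that they are closed in $W^\circ$.

Let $Z$ be an isotrivial curve through $t\in W^\circ$. By countability of the Picard group, there are infinitely many $z\in Z\cap W^\circ$ for which the pairs $(Y_z,L_{|Y_z})$ are isomorphic to each other. By linear normality these sections are projectively equivalent. Hence a single orbit in $W^\circ$ contains infinitely many points of $Z$. Being closed in $W^\circ$, it contains $Z\cap W^\circ$, and in particular it contains $t$.
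\end{proof}

\section{Adjoint bundles and Fano varieties}
\label{SEC:adjoint}

In this section we prove Theorem B. The tool is a comparison of Hodge levels in consecutive dimensions, which follows from the classical description of the cohomology of a Lefschetz pencil \cite{Ka}. We include a proof.

\begin{lemma}
\label{LEM:level}
Let $X'\subset\bP^N$ be smooth and connected of dimension $k\geq3$, and let $Z\subset Y'\subset X'$ be general linear sections of codimension two and one. Let $\bH'$ be the vanishing cohomology of $Y'$ in $X'$, and $\bH''$ that of $Z$ in $Y'$. If $H^k(X')_{\prim}$ or $\bH''$ has level $\lambda\geq2$, then $\bH'$ is nonzero and has level at least $\lambda-1$.
\end{lemma}

\begin{proof}
Let $\pi:\cZ\rightarrow\bP^1$ be the Lefschetz fibration obtained by blowing up $Z$. The exceptional divisor is $Z\times\bP^1$, with normal bundle $\cO_Z(1)\boxtimes\cO(-1)$. Pull-back embeds $H^k(X')_{\prim}$ in $H^k(\cZ)$, and the map $\theta$ of Lemma \ref{LEM:gysin} embeds $\bH''(-1)$. In both cases the intersection form of $\cZ$ restricts to a polarization, up to sign.

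Both images vanish on the smooth fibres. For $\bH''$ this is its definition. For primitive classes it holds because the Gysin map $H^k(Y')\rightarrow H^{k+2}(X')$ is injective.

In the relevant image choose a simple Hodge substructure $P$ of level $\lambda$; then $\dim P\geq2$. A singular fibre $\cZ_p$ is homotopy equivalent to a nearby smooth fibre with one $k$-cell attached. So the kernel of the specialization $H^k(\cZ_p)\rightarrow H^k(Y')$ has dimension at most one. The morphism of mixed Hodge structures $P\rightarrow H^k(\cZ_p)$ lands in this kernel. It is thus not injective, and by simplicity it is zero.

Let $U\subset\bP^1$ be a nonempty affine open set over which $\pi$ is smooth. By Lemma \ref{LEM:leray}, $P$ embeds in
$$H^1(U,R^{k-1}\pi_*\bQ)=\big(H^1(U)\otimes H^{k-1}(X')\big)\oplus H^1(U,\bH').$$
The first summand is pure of weight $k+1$, while $P$ has weight $k$. Hence $P$ embeds in $H^1(U,\bH')$, and $\bH'\neq0$. Let $\lambda'$ be the level of $\bH'$ and set $a=(k-1-\lambda')/2$. Then $F^a\bH'=\bH'_\bC$, so $F^aP=P_\bC$ by Fact \ref{FACT:zucker} and strictness. This means that $(k-\lambda)/2\geq a$, that is, $\lambda'\geq\lambda-1$.
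\end{proof}

\begin{theorem}
\label{THM:adjoint}
Let $n\geq3$.
\begin{enumerate}
\item If $H^0(X,K_X+cL)\neq0$ for an integer $c<n/2$, then $\bH$ has level at least $2$.
\item If $h^{p,q}(X)>h^{p-1,q-1}(X)$ with $p+q=n$ and $p-q\geq3$, then $\bH$ has level at least $2$.
\end{enumerate}
In both cases $X$ is not exceptional.
\end{theorem}

\begin{proof}
In (2), $H^n(X)_{\prim}$ has level at least $3$, and Lemma \ref{LEM:level} applies directly.

In (1) we may assume $c\geq1$, since $L$ is effective and $n\geq3$. Let $X=X_n\supset X_{n-1}\supset\dots$ be a general flag of linear sections, with $\dim X_j=j$. Let $\bH_{(j)}$ be the vanishing cohomology of $X_j$ in $X_{j+1}$, and put $m=n-c$. By adjunction,
$$(K_X+cL)_{|X_{m+1}}=K_{X_{m+1}}+X_m.$$
A nonzero section of $K_X+cL$ does not vanish identically on the general section $X_m$. It therefore gives a top form on $X_{m+1}$ with a simple pole along $X_m$ and nonzero residue. Residues lie in the kernel of the Gysin map, so $\bH_{(m)}^{m,0}\neq0$ and $\bH_{(m)}$ has level $n-c$. Applying Lemma \ref{LEM:level} $c-1$ times, we get
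$$\lev(\bH_{(n-1)})\geq(n-c)-(c-1)=n-2c+1\geq2.$$
Since $\bH_{(n-1)}$ is a fibre of $\bH$, this proves (1).
\end{proof}

A Fano manifold satisfies $H^1(X,\cO_X)=0$, so Corollary \ref{COR:abstract} gives the following.

\begin{corollary}
Let $X$ be a Fano manifold of dimension $n$ with $-K_X=rL$, where $L$ is very ample and $r<n/2$. Then $|L|$ has maximal variation modulo automorphisms.
\end{corollary}

\begin{example}
\label{EX:quadric}
Let $X\subset\bP^{n+1}$ be a smooth quadric, re-embedded by $L=\cO_X(2)$. Then $K_X+cL=\cO_X(2c-n)$ is effective exactly when $c\geq n/2$, and
$$\dim|L|-\dim\Aut(X)=\binom{n+3}{2}-2-\binom{n+2}{2}=n.$$
The smooth members of $|L|$ are intersections of two quadrics. Such a variety is determined, up to projective equivalence, by the $n+2$ points of $\bP^1$ giving the singular quadrics of its pencil. So it has only $n-1$ moduli, and both properties in Definition \ref{DEF:maxvar} fail.

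Thus the bound $c<n/2$ cannot be improved in any dimension. The example falls under case (i) of Theorem A for $n$ odd, and under case (ii) for $n$ even. Hence neither exception can be dropped.
\end{example}

\section{Vector fields and Lefschetz properties}
\label{SEC:lefschetz}

The differential criterion for maximal variation concerns the space $H^0(Y,T_{X|Y})$ \cite[Prop.~1]{Bea25}. Theorem \ref{THM:main} determines this space, even when $X$ or $Y$ has vector fields.

\begin{theorem}
\label{THM:lefschetz}
Assume that $n\geq3$, $H^1(X,\cO_X)=0$, $V=H^0(X,L)$, and that $X$ is not exceptional. Let $s\in V$ be general, with zero locus $Y$. Then the restriction $H^0(X,T_X)\rightarrow H^0(Y,T_{X|Y})$ is surjective, and the map
$$\cdot s:H^1(X,T_X\otimes L^{-1})\rightarrow H^1(X,T_X)$$
is injective.
\end{theorem}

\begin{proof}
Let $h\in\cI$ be general, with image $H=\{s=0\}$. The tangent space of $\cI$ at $h$ is $H^0(H,T_{\bP^N|H})$. Since $Y\subset H$ is nondegenerate and linearly normal, with $H^1(Y,\cO_Y)=0$, the Euler sequence identifies this space with $H^0(Y,T_{\bP^N|Y})$. Up to sign, $d\Phi_h$ is the projection to
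$$H^0(Y,N_{X/\bP^N|Y})=H^0(Y,N_{Y/H}).$$
Its kernel is therefore $H^0(Y,T_{X|Y})$.

By generic smoothness and Theorem \ref{THM:main}, this kernel has dimension $\dim G$. It contains the restrictions of the vector fields in the Lie algebra of $G$. These span a space of dimension $\dim G$, because the stabilizer of $h$ is finite. This proves the first assertion. The second follows from the cohomology sequence of
$0\rightarrow T_X\otimes L^{-1}\xrightarrow{\,s\,}T_X\rightarrow T_{X|Y}\rightarrow0$.
\end{proof}

As an illustration, let $X\subset\bP^{n+1}$ be a smooth hypersurface of degree $d\geq3$, with $n\geq3$ and Jacobian ring $R$. The map of Theorem \ref{THM:lefschetz} is then the multiplication $\cdot s:R^{d-1}\rightarrow R^d$. By Griffiths' description of the primitive cohomology \cite[Ch.~6]{Voi}, the level of $\bH$ is $n-1-2\lfloor n/d\rfloor$. It is at least $2$ unless $(d,n)$ is one of
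$$(3,3),\quad(3,4),\quad(3,6),\quad(4,4),$$
and it equals $1$ in the last three cases. So the weak Lefschetz property holds in this degree for all other pairs $(d,n)$. It also holds for those three when $X$ has no nonzero primitive Hodge class. For $d\geq4$ the property is proved without exceptions in \cite{BMMN}, and for cubic threefolds in \cite{AR}.

\section{Open questions}
\label{SEC:questions}

\begin{enumerate}
\item Which exceptional varieties actually fail to have maximal variation modulo automorphisms? In dimension at least three, are they all covered by lines or conics?
\item Does Corollary \ref{COR:abstract} hold when $H^1(X,\cO_X)\neq0$? Along an isotrivial curve the linear system cut on $Y$ may then move. Its limit need not be very ample, so the construction of Section \ref{SEC:extensions} does not apply.
\item Theorem \ref{THM:extensions} holds for every smooth section, and it restricts the Hodge structure of a section that lies on a nontrivial projectively isotrivial curve. Can it be used to bound the dimension of the isotrivial locus considered in \cite{BP}?
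\item Is there a similar criterion for linear sections of codimension at least two? The computation of Lemma \ref{LEM:gysin} gives zero on primitive classes in that case, so a different invariant is needed.
\end{enumerate}

\end{document}
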